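\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PZ}{\mathcal{PZ}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title[The support of Sabbah's specialization complex]{The support of Sabbah's specialization complex via a determinant}
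\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, Liu, Saumell and Wang proved that the support of Sabbah's specialization complex consists of the zeros and poles of the multi-variable monodromy zeta functions, and is therefore a union of torsion-translated subtori of codimension one. We give a short proof from classical topology. Given a point of the support, Stein vanishing and Poincar\'e duality reduce a suitable stalk to one square matrix, whose determinant is the zeta function or its inverse. The proof uses no structure theorem for cohomology jump loci, no nearby cycles, no perverse sheaves and no $\mathcal D$-modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology support loci.}
Let $X$ be a connected complex manifold of dimension $n$, and let $F=(f_1,\ldots,f_r)$ be a tuple of non-zero, non-invertible analytic functions on $X$. Put $f=\prod_i f_i$ and $D=f^{-1}(0)$, and let $j:U=X\setminus D\to X$ be the inclusion. For $x\in D$, write $U_x$ for the part of $U$ inside a small ball around $x$, so that $H^q(U_x,L)=(R^qj_*L)_x$ for a local system $L$ on $U$.

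A point $\lambda\in(\C^*)^r$ determines a rank one local system $L_\lambda$ on $U$. Its monodromy along a loop is $\lambda^w=\prod_i\lambda_i^{w_i}$, where $w_i$ is the winding number of $f_i$ along the loop. The local cohomology support loci along $D$ assemble into the set
$$
\V(F)=\{\lambda\in(\C^*)^r\mid H^\bullet(U_x,L_\lambda)\neq0\text{ for some }x\in D\}.
$$

This set can be computed from log resolutions. Fix $x\in D$. Over a neighborhood of $x$, choose a log resolution $\mu:Y\to X$ of $f$ that blows up $x$, see \cite{H,BM}. Thus $Y$ is smooth, $\mu$ is proper and an isomorphism over $U$, the divisor $\mu^{-1}(D)=\bigcup_kE_k$ has simple normal crossings, and $\mu^{-1}(x)$ is a union of some of the components $E_k$. Let $E_k^\circ$ be the set of points of $E_k$ on no other component. Let $a_k\in\Z^r\setminus\{0\}$ be the vector of vanishing orders of the $f_i\circ\mu$ along $E_k$. The \emph{monodromy zeta function} of $F$ at $x$, whose intrinsic definition is recalled in Section~\ref{secSab}, is the rational function of $t=(t_1,\ldots,t_r)$ given by
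\begin{equation}\label{eqAC}
Z^{mon}_{F,x}(t)=\prod_{k\,:\,\mu(E_k)=x}\left(t^{a_k}-1\right)^{-\chi(E_k^\circ)}.
\end{equation}
For a non-zero rational function $Q$, let $\PZ(Q)\subset(\C^*)^r$ be the union of its zero and polar divisors.

\subsection{Sabbah's specialization complex.}
Sabbah \cite{Sab} attached to $F$ a complex $\psi_F(\C_X)$ of sheaves on $D$ with coefficients in $A=\C[t_1^{\pm1},\ldots,t_r^{\pm1}]$. Its \emph{support} $\sS(F)\subset(\C^*)^r$ is the union of the supports of the cohomology $A$-modules of all its stalks.

Fix a complex analytic Whitney stratification of $D$. As usual, strata are connected. Codimensions of strata are complex codimensions in $X$. The purpose of this article is to give a simple proof of the following theorem of Budur, Liu, Saumell and Wang.

\begin{theorem}[{\cite[Theorem 1.3]{BLSW}}]\label{thmMain}
Choose any point $x_T$ in each stratum $T$ of $D$. Then
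$$
\sS(F)=\V(F)=\bigcup_T\PZ(Z^{mon}_{F,x_T}).
$$
If the strata are finite in number, then $\sS(F)$ is the union of finitely many torsion translates of subtori of codimension one in $(\C^*)^r$.
\end{theorem}

When $X$ is a small ball and the $f_i$ are the distinct branches of a reduced germ, every rank one local system on $U$ is of the form $L_\lambda$, and one obtains \cite[Theorem 1.1]{BLSW}. The equality $\sS(F)=\V(F)$ goes back to \cite{B,LM}. Formula \eqref{eqAC} is due to A'Campo \cite{AC} for $r=1$ and to Sabbah \cite{Sab} in general. We reprove both along the way.

Theorem \ref{thmMain} comes from a more precise statement, which tells us which zeta function detects a given $\lambda$. Let $A_\lambda$ be the local ring of $A$ at $\lambda$, with maximal ideal $\m_\lambda$.

\begin{theorem}\label{thmDet}
Let $\lambda\in\V(F)$. Among the points $x\in D$ with $H^\bullet(U_x,L_\lambda)\ne0$, choose one whose stratum has the smallest codimension, say $c$. Then $\psi_F(\C_X)_x\otimes_AA_\lambda$ is quasi-isomorphic to a complex
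$$
A_\lambda^{b}\xrightarrow{\ \Phi\ }A_\lambda^{b}
$$
in degrees $c-1$ and $c$, where $b\geq1$, the entries of $\Phi$ lie in $\m_\lambda$, and $\det\Phi\neq0$. Up to a unit of $A_\lambda$,
$$
Z^{mon}_{F,x}=(\det\Phi)^{(-1)^c}.
$$
In particular, $\lambda$ is a zero of $Z^{mon}_{F,x}$ if $c$ is even, and a pole if $c$ is odd.
\end{theorem}

\subsection{Earlier work.}
For $r=1$, Theorem \ref{thmMain} is a lemma of Denef \cite[Lemma 4.6]{D}, which rests on the perversity of nearby cycles. The proof in \cite{BLSW} is a reduction to that lemma. It first invokes the structure theorem of Budur and Wang \cite{BW} for jump loci of germ complements, to know that torsion points are dense in $\sS(F)$. It then treats each torsion point by passing to a single function $\prod_if_i^{m_i}$, using the specialization theorems of \cite{Sab,B} for supports and zeta functions.

A second approach goes through relative $\mathcal D$-modules. Wu \cite[\S1.2]{Wu} used a relative Riemann--Hilbert correspondence and Bernstein--Sato ideals to describe the support, for arbitrary regular holonomic coefficients. From Wu's local index comparison, Guo and Xiang \cite[\S5]{GX} recently derived the zeta function description of $\sS(F)$ on smooth affine varieties.

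None of these results is used here. We treat all $r$ and all $\lambda$, torsion or not, by the same argument, so Denef's lemma is reproved too. Besides basic sheaf theory and the resolution appearing in \eqref{eqAC}, we need only Poincar\'e duality and the three classical facts stated in \S\ref{subTop}. We do not recover the finer results of \cite{BW} on individual stalks.

The ingredients have precedents. Moving to a generic point of the locus where $\lambda$ occurs is Denef's idea. The vanishing outside two degrees in Lemma \ref{lemTwo} is obtained by the method of Dimca and Libgober \cite[\S5]{DL}, who work under a normal crossing hypothesis and in turn follow \cite{EV,CDO}. The same vanishing can be read off from the standard fact that the cone of $j_!L[n]\to Rj_*L[n]$ lives in two perverse degrees, which \cite[\S4]{BLSW} uses for another purpose. Minimal complexes over a local ring are standard commutative algebra. What we add is the observation that this vanishing, for the single local system $L_\lambda$, already makes the zeta function or its inverse a determinant near $\lambda$.

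\section{Sabbah's specialization complex}\label{secSab}

This section contains the definitions, a finite model for the stalks, and a proof of \eqref{eqAC}. All of its statements are known.

\subsection{Definitions.}
Let $\pi:\widehat U\to U$ be the pullback under $F$ of the universal cover of $(\C^*)^r$. Deck transformations make $\cL=R\pi_!\C_{\widehat U}=\pi_!\C_{\widehat U}$ a local system of free $A$-modules of rank one. We orient the generators $t_i$ so that its monodromy along a loop with winding numbers $w\in\Z^r$ is $t^w$. Setting $t=\lambda$ then turns $\cL$ into $L_\lambda$.

\begin{defn}
\emph{Sabbah's specialization complex} is $\psi_F(\C_X)=(Rj_*\cL)|_D$.
\end{defn}

Call a complex $C$ of $A$-modules \emph{torsion} if $\bigoplus_qH^q(C)$ is a finitely generated torsion module. In that case put
$$
\zeta(C)=\prod_p p^{\,e_p(C)},\qquad e_p(C)=\sum_q(-1)^q\length_{A_{(p)}}H^q(C)_{(p)},
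$$
where $p$ runs over the irreducible elements of $A$ up to units. The product is finite and is defined up to a unit of $A$. It has two immediate properties.

\begin{itemize}
\item[(Z1)] If two terms of a distinguished triangle $C'\to C\to C''\xrightarrow{+1}$ are torsion, then so is the third, and $\zeta(C)=\zeta(C')\zeta(C'')$. This is the additivity of length.
\item[(Z2)] $\PZ(\zeta(C))$ lies in the support of $\bigoplus_qH^q(C)$. Indeed, if $e_p(C)\ne0$, then some $H^q(C)_{(p)}$ is non-zero, so the annihilator of $H^q(C)$ is contained in $(p)$.
\end{itemize}

\begin{defn}\label{defZ}
The \emph{monodromy zeta function} at $x\in D$ is $Z^{mon}_{F,x}=\zeta(\psi_F(\C_X)_x)$.
\end{defn}

This makes sense because the stalks are torsion, by Proposition \ref{propAC} below. Both definitions agree with those of \cite[\S2]{BLSW}.

\subsection{The stalks.}\label{subTop}
We use the following three facts.

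\begin{itemize}
\item[(T1)] \emph{Local triviality} (Thom--Mather, see \cite[Part I, \S1.4]{GM}). Let $x$ lie in a stratum $T$ of codimension $c$. In coordinates centered at $x$, take a complex linear subspace of dimension $c$ transverse to $T$, and in it a small open ball $B$ around $x$, with boundary $\Sigma\cong S^{2c-1}$. There are an open neighborhood $W$ of $x$ in $X$ and homeomorphisms of pairs
\begin{align*}
(B,B\cap D)&\cong\cone(\Sigma,\Sigma\cap D),\\
(W,W\cap D)&\cong\R^{2n-2c}\times\cone(\Sigma,\Sigma\cap D).
\end{align*}
Here cones are open, and the cone on the empty set is the vertex. The second homeomorphism sends $W\cap T$ onto $\R^{2n-2c}\times\{\text{vertex}\}$. All other strata meeting $W$ have codimension less than $c$.

\item[(T2)] \emph{Triangulation} (\cite{Lo}). A compact analytic subset of a real analytic manifold has a finite triangulation in which finitely many prescribed closed analytic subsets are subcomplexes.

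\item[(T3)] \emph{Stein vanishing} (\cite{AF}, \cite[\S7]{Mi}). A Stein manifold of complex dimension $c$ has the homotopy type of a CW complex of dimension at most $c$.
\end{itemize}

In the situation of (T1), put $M=\Sigma\setminus D$. Removing the vertex from the cone gives
\begin{equation}\label{eqProd}
(W\setminus T,\;W\setminus D)\cong\R^{2n-2c+1}\times(\Sigma,M).
\end{equation}
We restrict local systems from $U$ to $M$ by identifying $\Sigma$ with $\{0\}\times\Sigma$ in \eqref{eqProd}.

\begin{lemma}\label{lemStalk}
Let $x\in T$ and $M$ be as above.

(a) For every local system $L$ on $U$ and every $y\in W\cap T$, one has $(Rj_*L)_y\simeq R\Gamma(M,L)$. In particular, the cohomology modules of $\psi_F(\C_X)_x$ depend, up to isomorphism, only on the stratum $T$.

(b) For every $\lambda\in(\C^*)^r$, the complex $\psi_F(\C_X)_x\otimes_AA_\lambda$ is quasi-isomorphic to a complex
$$
\cdots\to A_\lambda^{b_q}\to A_\lambda^{b_{q+1}}\to\cdots,\qquad b_q=\dim H^q(U_x,L_\lambda),
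$$
whose differentials have all their entries in $\m_\lambda$.
\end{lemma}

\begin{proof}
(a) By (T1), the point $y$ has a basis of neighborhoods $W'$ which are products of a ball with a shorter cone. The inclusions $W'\setminus D\subset W\setminus D\supset M$ are homotopy equivalences. This gives the first claim. The second follows by taking $L=\cL$, since $T$ is connected.

(b) By (T2), $M$ is the complement of a subcomplex in a finite simplicial complex, so it has the homotopy type of a finite complex. Take the cochains of that finite complex with coefficients in $\cL\otimes_AA_\lambda$. We get a bounded complex $C$ of free $A_\lambda$-modules of finite rank. By (a), it represents $\psi_F(\C_X)_x\otimes_AA_\lambda$, and $C/\m_\lambda C$ computes $H^\bullet(U_x,L_\lambda)$.

If a differential $d$ of $C$ has a unit entry, then there is a basis vector $e$ such that $de$ is part of a basis. Divide $C$ by the acyclic subcomplex $A_\lambda e\to A_\lambda de$. The terms stay free, and the cohomology of $C$ and of $C/\m_\lambda C$ is unchanged. After finitely many such steps all entries lie in $\m_\lambda$. Then $C/\m_\lambda C$ has zero differential, so $C^q$ has rank $b_q$.
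\end{proof}

\subsection{The zeta function.}

\begin{prop}[\cite{AC,Sab}]\label{propAC}
For every $x\in D$, the complex $\psi_F(\C_X)_x$ is torsion, and \eqref{eqAC} holds up to a unit of $A$.
\end{prop}

\begin{proof}
Shrink $X$ so that $\mu$ is defined over all of it. Let $j':U\to Y$ be the inclusion, $\G=Rj'_*\cL$, and $E=\mu^{-1}(x)$. Proper base change gives $\psi_F(\C_X)_x\simeq R\Gamma(E,\G)$.

For $y\in E$, let $I(y)=\{k\mid y\in E_k\}$, a non-empty set. The part of $U$ in a small polydisc around $y$ retracts onto a product of circles indexed by $I(y)$, and $\cL$ has monodromy $t^{a_k}$ on the $k$-th circle. Hence
$$
\G_y\simeq\bigotimes_{k\in I(y)}\Big[A\xrightarrow{\ t^{a_k}-1\ }A\Big],
$$
with each factor in degrees $0$ and $1$, and the cohomology sheaves of $\G$ are locally constant on each set where $I(y)$ is constant. Since $a_k\neq0$, a single factor is torsion, with $\zeta=(t^{a_k}-1)^{-1}$. Tensoring a torsion complex $C$ with one more factor gives a complex $C'$ in a triangle $C'\to C\to C\xrightarrow{+1}$. By (Z1), $C'$ is torsion and $\zeta(C')=1$. So $\G_y$ is always torsion, and
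$$
\zeta(\G_y)=\begin{cases}(t^{a_k}-1)^{-1}&\text{if }y\in E_k^\circ,\\ 1&\text{if }|I(y)|\geq2.\end{cases}
$$

By (T2), triangulate $E$ so that every $E\cap E_k$ is a subcomplex. Pick a point $y_\sigma$ in each open simplex $\sigma$. The cohomology sheaves of $\G$ are constant on $\sigma$, so $H_c^q(\sigma,\G)\cong H^{q-\dim\sigma}(\G_{y_\sigma})$. Applying (Z1) to the filtration of $E$ by skeleta, we see that $R\Gamma(E,\G)$ is torsion and
$$
Z^{mon}_{F,x}=\prod_\sigma\zeta(\G_{y_\sigma})^{(-1)^{\dim\sigma}}=\prod_k(t^{a_k}-1)^{-\chi_c(E_k^\circ\cap E)}.
$$
The set $E_k^\circ\cap E$ is $E_k^\circ$ if $\mu(E_k)=x$, and is empty otherwise. Finally, $\chi_c(E_k^\circ)=\chi(E_k^\circ)$ by Poincar\'e duality.
\end{proof}

\section{The support \texorpdfstring{$\sS(F)$}{S(F)}}

\subsection{Proof of Theorem \ref{thmDet}.}
We first show that only two degrees can carry cohomology.

\begin{lemma}\label{lemTwo}
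Let $L$ be a $\C$-local system of finite rank on $U$, and let $x$ lie in a stratum $T$ of codimension $c$. Suppose that $H^\bullet(U_y,L)=0$ for every $y\in D$ in a stratum of codimension less than $c$. Then $H^q(U_x,L)=0$ for $q\neq c-1,c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemStalk}(a), $H^q(U_x,L)=H^q(M,L)$. By (T1), $M$ is homotopy equivalent to $B\setminus D$. This is a Stein manifold of dimension $c$, being isomorphic to the closed submanifold $\{(z,w)\mid wf(z)=1\}$ of $B\times\C$. So (T3) gives
\begin{equation}\label{eqStein}
H^q(M,L)=H^q(M,L^\vee)=0\quad\text{for }q>c.
\end{equation}

Let $h:M\to\Sigma$ be the inclusion, and let $y\in\Sigma\setminus M$. By \eqref{eqProd}, $y$ has a basis of neighborhoods in $X$ of the form $O\times V$, with $O$ a ball and $V$ a neighborhood of $y$ in $\Sigma$. The set $(O\times V)\setminus D=O\times(V\cap M)$ deformation retracts onto $V\cap M$. Therefore $(R^qh_*L)_y=(R^qj_*L)_y$ for all $q$. These groups vanish by hypothesis, because $y\in(W\cap D)\setminus T$ lies in a stratum of codimension less than $c$. Thus $h_!L\to Rh_*L$ is a quasi-isomorphism.

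Since $\Sigma$ is compact, it follows that $H^q_c(M,L)\cong H^q(M,L)$. Poincar\'e duality on the oriented $(2c-1)$-manifold $M$ now gives
$$
H^q(M,L)^\vee\cong H^q_c(M,L)^\vee\cong H^{2c-1-q}(M,L^\vee).
$$
By \eqref{eqStein}, this is zero for $q<c-1$.
\end{proof}

Now let $\lambda$, $x$ and $c$ be as in Theorem \ref{thmDet}. Since $c$ is minimal, Lemma \ref{lemTwo} applies to $L_\lambda$. The complex of Lemma \ref{lemStalk}(b) is therefore a single matrix
$$
\Phi:A_\lambda^{b_{c-1}}\longrightarrow A_\lambda^{b_c}
$$
with entries in $\m_\lambda$, and $b_{c-1}+b_c>0$ by the choice of $x$. By Proposition \ref{propAC}, the kernel and cokernel of $\Phi$ are torsion, so $\Phi$ is invertible over the field of fractions of $A$. Hence $b_{c-1}=b_c\geq1$, the map $\Phi$ is injective, and $\det\Phi$ is a non-zero element of $\m_\lambda$.

The only cohomology of this complex is $\coker\Phi$, in degree $c$. Let $p\in A$ be irreducible with $p(\lambda)=0$. Then $A_{(p)}$ is a discrete valuation ring and a localization of $A_\lambda$. The Smith normal form of $\Phi$ over $A_{(p)}$ shows that the length of $(\coker\Phi)_{(p)}$ is the exponent of $p$ in $\det\Phi$. The remaining irreducible elements of $A$ are units in $A_\lambda$. By Definition \ref{defZ}, $Z^{mon}_{F,x}$ equals $(\det\Phi)^{(-1)^c}$ up to a unit of the factorial ring $A_\lambda$.

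Finally, $\det\Phi$ is not a unit, so it is divisible by some irreducible $p$ with $p(\lambda)=0$. The hypersurface $\{p=0\}$ lies in the zero divisor of $Z^{mon}_{F,x}$ if $c$ is even, and in its polar divisor if $c$ is odd. \qed

\subsection{Proof of Theorem \ref{thmMain}.}
We have
$$
\sS(F)\subset\V(F)\subset\bigcup_{x\in D}\PZ(Z^{mon}_{F,x})\subset\sS(F).
$$
For the first inclusion, note that if $\lambda\notin\V(F)$, then the complex of Lemma \ref{lemStalk}(b) is zero for every $x\in D$, so $\lambda\notin\sS(F)$. The second inclusion is Theorem \ref{thmDet}, and the third is (Z2). By Lemma \ref{lemStalk}(a), $Z^{mon}_{F,x}$ depends only on the stratum of $x$, so it suffices to take the union over the points $x_T$.

By \eqref{eqAC}, each $\PZ(Z^{mon}_{F,x_T})$ is a finite union of irreducible components of hypersurfaces $\{t^a=1\}$ with $a\in\Z^r\setminus\{0\}$. Write $a=mv$ with $m\geq1$ and $v$ primitive. The components are the sets $\{t^v=\xi\}$ with $\xi^m=1$. After a monomial change of coordinates, $t^v=t_1$, and such a set is the translate of the subtorus $\{t_1=1\}$ by the torsion point $(\xi,1,\ldots,1)$. This proves the last assertion. \qed

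\begin{ex}
The minimality of $c$ in Theorem \ref{thmDet} cannot be dropped. Let $F=(z_1,z_2)$ on $\C^2$ and $\lambda=(1,1)$. At the origin, $L_\lambda$ has local cohomology in three degrees. The stalk there is the Koszul complex on $t_1-1$ and $t_2-1$. Its support is $\{\lambda\}$ and its zeta function is $1$. The theorem selects instead a smooth point of $D$, say on $\{z_1=0\}$. There $c=1$, $\Phi=t_1-1$, and the zeta function has a pole at $\lambda$.
\end{ex}

\begin{rmk}
The proofs use nothing about the coefficient field except that it is algebraically closed. So Theorems \ref{thmMain} and \ref{thmDet} also hold with coefficients in an algebraically closed field $K$ of any characteristic, with $A=K[t_1^{\pm1},\ldots,t_r^{\pm1}]$ and $\lambda\in(K^*)^r$.
\end{rmk}

\end{document}
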